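# Semitotal Domination and mim-width: Faster algorithms and the optimal exponent for linear decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galby, Munaro and Ries showed that a minimum semitotal dominating set of an $n$-vertex graph can be found in $O(n^{6w+4})$ time, given a decomposition tree of mim-width $w$. We reduce this to $O(n^{\omega w+2+\varepsilon})$ for every fixed $w$ and $\varepsilon>0$, where $\omega\le 9/4$ is the matrix multiplication exponent. The same bound holds for Dominating Set and Total Dominating Set, improving on $O(n^{3w+4})$. Without fast matrix multiplication we obtain $O(n^{3w+1})$, and $O(n^{2w+1})$ for linear decompositions.

Finally, we show that the optimal coefficient of $w$ for linear decompositions is exactly twice the optimal exponent of 3-Sat parameterised by pathwidth. In particular, the coefficient $2$ can be lowered if and only if the Primal Pathwidth SETH fails.

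## 1 Introduction

A set $D$ of vertices of a graph $G$ is *dominating* if every vertex outside $D$ has a neighbour in $D$, and *total dominating* if every vertex of $G$ has a neighbour in $D$. Goddard, Henning and McPillan [15] proposed an intermediate notion. A *witness* for $v\in D$ is another vertex of $D$ at distance at most two from $v$, and a dominating set is *semitotal* if each of its vertices has a witness. If $G$ has no isolated vertex, the minimum sizes of dominating, semitotal dominating and total dominating sets satisfy
$$\gamma(G)\le\gamma_{t2}(G)\le\gamma_t(G).$$
The corresponding problems are Dominating Set, Semitotal Dominating Set and Total Dominating Set.

All three are $\mathsf{NP}$-hard, but become polynomial when the graph comes with a decomposition tree of bounded mim-width, a parameter due to Vatshelle [25]. For Dominating Set and Total Dominating Set, the results of Bui-Xuan, Telle and Vatshelle [8] and Belmonte and Vatshelle [4] give $O(n^{3w+4})$ time for width $w$, and $O(n^{2w+4})$ time if the decomposition is linear (see [17]). Galby, Munaro and Ries [14] solved Semitotal Dominating Set in $O(n^{6w+4})$ time by a reduction to Total Dominating Set. Their reduction doubles the bound on the width, so even for linear decompositions it leaves $4w$ in the exponent. The later meta-theorem of Bergougnoux, Dreier and Jaffke [5] covers the problem with running time $n^{O(w)}$. We know of no smaller exponent for any of the three problems.

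In Section 3, we show that the doubling is unnecessary. A vertex that still needs a witness can be stored among the $w$ vertices that already record domination across a cut. This gives running times $O(n^{3w+1})$ in general and $O(n^{2w+1})$ for linear decompositions. For example, we obtain cubic time on convex graphs and permutation graphs, given the linear decompositions of width $1$ from [4].

In Section 4, we prove a structural lemma. For each side of a cut, every vertex outside it can be given $O(w\log n)$ of its neighbours inside it, so that two vertices with a common neighbour inside have one in both lists. In Section 5, we use these lists to turn the dynamic programme into matrix products. This yields our main result, Theorem 7, which lowers the coefficient of $w$ to $\omega$.

| Problem | Decomposition | Previous bound | This paper |
|---|---|---|---|
| Semitotal Dominating Set | arbitrary | $O(n^{6w+4})$ [14] | $O(n^{\omega w+2+\varepsilon})$ |
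| Semitotal Dominating Set | linear | $O(n^{6w+4})$ [14] | $O(n^{2w+1})$ |
| (Total) Dominating Set | arbitrary | $O(n^{3w+4})$ [4, 8] | $O(n^{\omega w+2+\varepsilon})$ |
| (Total) Dominating Set | linear | $O(n^{2w+4})$ [4, 8] | $O(n^{2w+1})$ |

*Table 1: Running times for fixed mim-width $w$ and fixed $\varepsilon>0$.*

In Section 6, we turn to optimality. Bakkane and Jaffke [3] excluded $f(w)n^{o(w/\log w)}$ time for several domination problems under the Exponential Time Hypothesis. That hypothesis has recently been disproved ([22], see also [20]), and its strong version falls with it. We therefore prove an unconditional equivalence with 3-Sat parameterised by pathwidth. It determines the optimal coefficient for linear decompositions whether or not the Primal Pathwidth SETH of Lampis [18] holds.

## 2 Preliminaries

Graphs are finite and simple, have $n\ge3$ vertices and have no isolated vertex. We write $V$ for the vertex set, $\overline X=V\setminus X$ and $N(X)=\bigcup_{v\in X}N(v)$. Algorithms are deterministic and run on a RAM whose words can address the tables used.

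**Decomposition trees.** A *decomposition tree* of $G$ is a subcubic tree whose leaves are the vertices of $G$. Suppressing nodes of degree two, we assume that internal nodes have degree three. Each edge of the tree partitions $V$ into two sets $X$ and $\overline X$, which we call *sides*. The *mim-width* $w\ge 1$ of the tree is the largest size of an induced matching in the bipartite graph formed by the edges between some side and its complement. The tree is *linear* if it is a caterpillar.

An internal node partitions $V$ into three sides $A_1,A_2,A_3$. Every side with at least two vertices equals $\overline{A_i}$ for exactly one internal node and one index $i$.

The following observation is due to Belmonte and Vatshelle [4].

**Lemma 1.** *Let $X$ be a side and $Y\subseteq X$. For at most $w$ vertices $y\in Y$ there exists $z\notin X$ with $N(z)\cap Y=\{y\}$. Consequently, some $R\subseteq Y$ with $|R|\le w$ satisfies $N(R)\setminus X=N(Y)\setminus X$.*

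*Proof.* Choosing one $z$ for each such $y$ gives an induced matching across the cut. For the second assertion, take $R$ inclusion-minimal and apply the first assertion to $R$. ∎

**Matrix multiplication.** The exponent $\omega\ge2$ of matrix multiplication is the same over all fields of characteristic zero [9]. We have $\omega<2.372$ by [1], and a recent preprint [21] proves $\omega\le9/4$. The *min-plus product* of two matrices $(a_{xy})$ and $(b_{yz})$ has entries $\min_y(a_{xy}+b_{yz})$.

**Lemma 2** (see [2]). *For every $\varepsilon>0$, the min-plus product of two $\mu\times\mu$ matrices with entries in $\{0,\dots,n,\infty\}$ can be computed in $n\mu^{\omega+\varepsilon}\log^{O(1)}(n\mu)$ time.*

## 3 Local certificates for semitotal domination

As in [8], we keep a small representative of the solution on each side of each cut. We additionally mark some of its vertices as waiting for a witness. We also require only inclusions between representatives, rather than equality of neighbourhoods, which will be important in Section 5.

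A *message* for a side $X$ is a pair $(R_X,U_X)$ with $U_X\subseteq R_X\subseteq X$ and $|R_X|\le w$. At an internal node with sides $A_1,A_2,A_3$, we write $(R_i,U_i)$ for the message of $A_i$ and $(R'_i,U'_i)$ for that of $\overline{A_i}$.

**Definition.** A *certificate* assigns a message to every side so that the following hold. At each leaf $v$:

- **(L1)** $R_{\{v\}}\cup R_{V\setminus\{v\}}$ meets $N[v]$;
- **(L2)** $U_{\{v\}}=R_{\{v\}}$;
- **(L3)** if $U_{V\setminus\{v\}}\ne\varnothing$, then $R_{\{v\}}=\{v\}$ and $U_{V\setminus\{v\}}\subseteq N(v)$.

At each internal node:

- **(N1)** $R'_i\subseteq R_j\cup R_k$ whenever $\{i,j,k\}=\{1,2,3\}$;
- **(N2)** for each $i$ and $v\in U_i$, the other two indices can be named $j$ and $k$ so that either $v\in U'_k$, or some $u\in R_j$ has a common neighbour with $v$ in $A_k$ and satisfies $\{u,v\}\cap R'_k\neq\varnothing$.

The set *certified* is $\{v:R_{\{v\}}\ne\varnothing\}$.

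**Lemma 3.** *A set $D\subseteq V$ is a semitotal dominating set if and only if it is certified by some certificate.*

*Proof.* Suppose first that $D$ is certified. By (N1) and induction on $|X|$, we have $R_X\subseteq D$ for every side $X$. Hence $D$ is dominating by (L1).

Let $v\in D$, and take a largest side $X$ with $v\in U_X$, which exists by (L2). If $\overline X=\{x\}$, then $x$ is a witness for $v$ by (L3). Otherwise, $X=A_i$ at some internal node. The sides $\overline{A_j}$ and $\overline{A_k}$ are larger than $X$, so the second alternative of (N2) holds and provides a witness.

Conversely, let $D$ be a semitotal dominating set. Put $R_{\{v\}}=D\cap\{v\}$. For the other sides, in order of increasing size, use Lemma 1 to choose $R'_i\subseteq R_j\cup R_k$ of size at most $w$ with the same neighbourhood in $A_i$ as $R_j\cup R_k$. Then (N1) holds and, by induction, every side $X$ satisfies
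$$R_X\subseteq D\cap X\qquad\text{and}\qquad N(R_X)\setminus X=N(D\cap X)\setminus X.\tag{1}$$
This gives (L1).

For each $v\in D$, choose a neighbour $x_v$ that either belongs to $D$ or has a neighbour in $D\setminus\{v\}$. Define
$$U_X=\{v\in D\cap X:\ x_v\notin X\text{ and }N(x_v)\cap D\cap X=\{v\}\}.$$
By (1), $U_X\subseteq R_X$, and (L2) is immediate. If $v\in U_{V\setminus\{x\}}$, then $x=x_v$ and $v$ is the only neighbour of $x$ in $D$. Hence $x\in D$, proving (L3).

It remains to check (N2). Let $v\in U_i$ and name the other indices so that $x_v\in A_k$. If $x_v$ has no neighbour in $D\cap A_j$, then $v\in U'_k$. Suppose that it has one. By (1), $x_v$ has a neighbour $z\in R'_k\subseteq R_i\cup R_j$. If $z\ne v$, then $z\in R_j$ by the definition of $U_i$, and we take $u=z$. If $z=v$, we take for $u$ any neighbour of $x_v$ in $R_j$, which exists by (1). ∎

The same proof characterises dominating sets if we drop (L2) and require every $U_X$ to be empty. For total dominating sets, we also replace $N[v]$ by $N(v)$ in (L1). Hence all the algorithms below apply to these two problems as well.

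Root the tree at a leaf. A *state* of an edge $e$ consists of a message for each of its two sides. For a state $\sigma$, consider all extensions of $\sigma$ to the edges below $e$ that satisfy the conditions at all nodes below $e$, including the leaves. Let $F_e(\sigma)\in\{0,\dots,n,\infty\}$ be the minimum, over these extensions, of the number of leaves $v$ below $e$ with $R_{\{v\}}\ne\varnothing$.

For an edge above a leaf, this table is given by (L1)–(L3). At an internal node with lower edges $e_1,e_2$ and upper edge $e_3$, write $\sigma_i=(R_i,U_i,R'_i,U'_i)$. Then
$$F_{e_3}(\sigma_3)=\min\{F_{e_1}(\sigma_1)+F_{e_2}(\sigma_2):(\sigma_1,\sigma_2,\sigma_3)\text{ satisfies (N1) and (N2)}\}.\tag{2}$$
By Lemma 3, imposing (L1)–(L3) at the root, and counting the root if it is selected, gives $\gamma_{t2}(G)$.

**Theorem 4.** *Given a graph and a decomposition tree of mim-width $w$, Semitotal Dominating Set, Dominating Set and Total Dominating Set can be solved in $O(n^{3w+1})$ time, and in $O(n^{2w+1})$ time if the tree is linear.*

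*Proof.* We first record, for each side and each pair of vertices, whether the pair has a common neighbour in that side. Processing the sides by increasing size takes $O(n^3)$ time.

To evaluate (2), enumerate $R_1,R_2,R_3$. The other nine sets are subsets of their union, so they can be enumerated and tested in $2^{O(w)}$ time. For every constant $c$,
$$c^w\sum_{i\le w}\binom ni\le c^w(w+1)\frac{n^w}{w!}=O(n^w).$$
Thus each of the $O(n)$ nodes takes $O(n^{3w})$ time. In a linear tree, one of the sets $A_i$ is a singleton, and the time is $O(n^{2w})$.

An optimal set is recovered from the root downwards. Once $\sigma_3$ is known, only $R_1$ and $R_2$ need to be enumerated, so this takes $O(n^{2w})$ time per node. ∎

## 4 Common neighbours across a cut

For Dominating Set, the three states in (2) interact only by sharing vertices, which is the structure of a matrix product. Condition (N2) breaks this structure: a vertex occurring only in $\sigma_1$ may be the witness of many vertices occurring only in $\sigma_2$ and $\sigma_3$. In this section, we show that having a common neighbour in a side can be expressed by a few equality tests.

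The lists below resemble the 2-hop labels of Cohen, Halperin, Kaplan and Zwick [11]. The proof derandomises a random-order argument of the kind used for Cohen's least-element lists [10].

**Lemma 5.** *Let $C$ be a side. With $O(n^3)$ arithmetic operations on $O(w\log n)$-bit numbers, one can compute sets $H_C(u)\subseteq N(u)\cap C$, for $u\notin C$, such that:*

1. *$|H_C(u)|\le(w+1)\log_2n$ for every $u\notin C$;*
2. *two vertices $u,v\notin C$ have a common neighbour in $C$ if and only if $H_C(u)\cap H_C(v)\ne\varnothing$.*

*Proof.* We start with $Y=C$ and empty sets $H_C(u)$, and delete the vertices of $Y$ one at a time. Call $x\in Y$ *critical* for $u\notin C$ if
$$N(u)\cap N(v)\cap Y=\{x\}\quad\text{for some }v\notin C.$$
By Lemma 1 applied to $N(u)\cap Y$, at most $w$ vertices are critical for $u$ at any time.

Let $\Phi=\sum_{u\notin C}2^{|H_C(u)|}$. By averaging, there is $x\in Y$ such that
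$$\sum_{u:\ x\text{ is critical for }u}2^{|H_C(u)|}\le\frac{w\Phi}{|Y|}.$$
Add $x$ to $H_C(u)$ for every $u$ for which it is critical, and delete $x$ from $Y$. This multiplies $\Phi$ by at most $1+w/|Y|$. Therefore, when $Y$ becomes empty,
$$\Phi\le n\prod_{i=1}^{|C|}\Big(1+\frac wi\Big)\le n\prod_{i=1}^{|C|}\Big(1+\frac1i\Big)^w\le n^{w+1},$$
which proves the first assertion.

If $u$ and $v$ have common neighbours in $C$, the last one to be deleted is critical for both when it is deleted, and so enters both sets. The converse is clear.

For the running time, maintain for each pair $u,v$ the number of its common neighbours in $Y$ and the sum of their indices. The critical vertices can then be identified in $O(n^2)$ operations per round. ∎

## 5 Graphs of bounded mim-width

Dorn [12] introduced fast matrix multiplication into dynamic programming for branch-width, and van Rooij et al. [24] developed it for domination problems. We need a version that also allows equality tests.

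Let $S=S_1\cup S_2\cup S_3$ be a set of at most $3w$ *slots*, with $|S_i|\le2w$. Each slot $s$ has a domain of size at most $n$, and an *assignment* $a$ chooses a value $a_s$ from each domain. A *link* between slots $s$ and $s'$ is a condition $\varphi(a_s)=\psi(a_{s'})$, where $\varphi$ and $\psi$ are given partial functions and both sides must be defined.

**Lemma 6.** *Suppose that there are at most $3w$ links, and that each of them has a slot in each of $S_1,S_2,S_3$. Let $f_1$ and $f_2$ map the assignments of $S_1$ and $S_2$, respectively, to $\{0,\dots,n,\infty\}$. For every $\varepsilon>0$, the table*
$$g(b)=\min\{f_1(a|_{S_1})+f_2(a|_{S_2}):\ a|_{S_3}=b\text{ and $a$ satisfies all links}\}$$
*can be computed in $(w\log n)^{O(1)}n^{(\omega+\varepsilon)w+1}$ time.*

*Proof.* The *key* of an assignment satisfying all links lists the common value of the two sides of each link. Prescribing a key restricts each slot separately, so the assignments with a given key form a Cartesian product. Subdivide these products by fixing the values on $S_1\cap S_2\cap S_3$, and call the nonempty pieces *cells*.

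Since each link has a slot in $S_i$, the restriction of an assignment to $S_i$ determines its key, and hence its cell. The projections of the cells to $S_i$ are thus pairwise disjoint. Writing $N_i$ for the size of such a projection, we obtain
$$\sum_{\text{cells}}N_i\le n^{2w}\qquad(i=1,2,3).\tag{3}$$
We can list the cells, together with their factors, in $(w\log n)^{O(1)}n^{2w+1}$ time by scanning the assignments of $S_1$.

Fix a cell. Let $p_{ij}$ be the number of assignments it allows on the slots that lie in $S_i$ and $S_j$ but not in the third set. Minimise $f_1$ over the slots lying only in $S_1$, and $f_2$ over those lying only in $S_2$. This reads $N_1+N_2$ entries and leaves a $p_{13}\times p_{12}$ matrix and a $p_{12}\times p_{23}$ matrix. Their min-plus product gives $g$ on the projection of the cell to $S_3$. Outside these projections, $g=\infty$.

Let $\mu=\min\{p_{12},p_{13},p_{23}\}$. The product of any two of these three numbers is at most some $N_i$. Hence $\mu\le n^w$, and the min-plus product splits into $O((N_1+N_2+N_3)/\mu^2)$ products of $\mu\times\mu$ matrices. By Lemma 2, up to a factor $(w\log n)^{O(1)}$, they take time
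$$(N_1+N_2+N_3)\,n\,\mu^{\omega+\varepsilon-2}\le(N_1+N_2+N_3)\,n^{(\omega+\varepsilon-2)w+1}.$$
Summing over the cells and using (3) concludes the proof. ∎

We can now prove the main result.

**Theorem 7.** *Let $\varepsilon>0$. Given a graph and a decomposition tree of mim-width $w$, Semitotal Dominating Set, Dominating Set and Total Dominating Set can be solved in*
$$(w\log n)^{O(w)}\,n^{(\omega+\varepsilon)w+2}$$
*time. In particular, they can be solved in $O(n^{\omega w+2+\varepsilon})$ time for every fixed $w$ and $\varepsilon>0$.*

*Proof.* Apply Lemma 5 to every side and order each resulting set arbitrarily. This takes $O(n^4)$ arithmetic operations, which is within the bound. It remains to speed up the evaluation of (2).

Fix an internal node. A *pattern* consists of the following data.

- A set $S=\{1,\dots,m\}$ of slots, partitioned into sets $P_1,P_2,P_3$ of size at most $w$. The slots of $P_i$ have domain $A_i$.
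- For each $i$, sets $Q_i\subseteq P_i$ and $Q'_i\subseteq P'_i\subseteq S\setminus P_i$, with $|P'_i|\le w$.
- For each $i$ and each $s\in Q_i$ that lies in none of $Q'_1,Q'_2,Q'_3$: a naming $j,k$ of the other two indices, a slot $s'\in P_j$ with $\{s,s'\}\cap P'_k\ne\varnothing$, and positive integers $\ell,\ell'\le(w+1)\log_2n$.

Each choice in the last item defines a link between $s$ and $s'$: the $\ell$-th vertex of $H_{A_k}(a_s)$ must equal the $\ell'$-th vertex of $H_{A_k}(a_{s'})$. There are $(w\log n)^{O(w)}$ patterns.

An assignment $a$, not necessarily injective, defines three states
$$\sigma_i=\big(a(P_i),\,a(Q_i),\,a(P'_i),\,a(Q'_i)\big).$$

*Claim. The triples of states satisfying (N1) and (N2) are exactly those defined by a pattern and an assignment satisfying its links.*

Given a pattern and such an assignment, (N1) follows from $P'_i\subseteq P_j\cup P_k$. Each $v\in U_i$ is the value of a slot $s\in Q_i$. Either $s\in Q'_k$ for some $k\ne i$, and so $v\in U'_k$, or the link of $s$ gives the second alternative of (N2).

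Conversely, given a triple satisfying (N1) and (N2), use one slot for each vertex of $R_1\cup R_2\cup R_3$, and let the twelve sets of slots correspond to the twelve sets of vertices. Whenever a link is required, (N2) supplies $j$, $k$ and $s'$, and Lemma 5 supplies $\ell$ and $\ell'$. ◊

For a fixed pattern, put $S_i=P_i\cup P'_i$. Then $|S_i|\le2w$, and $\sigma_i$ depends only on $a|_{S_i}$. In each link, we have $s\in S_i$ and $s'\in S_j$, and at least one of $s,s'$ lies in $S_k$. Lemma 6 therefore applies with $f_1=F_{e_1}(\sigma_1)$ and $f_2=F_{e_2}(\sigma_2)$.

By the claim, $F_{e_3}(\sigma_3)$ is the minimum of $g(b)$ over all patterns and all assignments $b$ of $S_3$ that define $\sigma_3$. Summing the time over the patterns and the $O(n)$ nodes gives the stated bound. An optimal set is recovered as in Theorem 4. ∎

## 6 The optimal exponent for linear decompositions

The *primal graph* of a CNF formula joins two variables if they occur in a common clause. Let $\lambda$ be the infimum of all $s\ge 0$ such that 3-Sat can be solved in $2^{sp}|\phi|^{O(1)}$ time, given a formula $\phi$ and a path decomposition of width $p$ of its primal graph. Standard dynamic programming gives $\lambda\le1$. The Primal Pathwidth SETH [18] asserts that $\lambda=1$. We know of no refutation of it, but we do not assume it.

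For any of our three problems, call $c\ge0$ *attainable* if there are a function $f$ and a constant $d$ such that the problem can be decided in $f(w)n^{cw+d}$ time, given a linear decomposition of mim-width $w$.

**Theorem 8.** *For each of Semitotal Dominating Set, Dominating Set and Total Dominating Set, the infimum of the attainable numbers is $2\lambda$. The lower bound holds even for split graphs.*

We prove the two inequalities separately. The reduction in the next lemma uses three known ideas: grouping Boolean variables into large choices [23], threshold gadgets of small mim-width [13], and propagating values monotonically along a path [19]. To obtain the constant $2$, we force equality by checksums, and send half of the values across each cut in each direction.

**Lemma 9.** *If $c$ is attainable on split graphs, then $\lambda\le c/2$.*

*Proof.* Let $\phi$ be a 3-CNF formula with a path decomposition of width $p$. Assign its variables to $p+1$ one-bit registers, so that variables sharing a bag use different registers. Scanning the bags gives a sequence of $O(|\phi|)$ instructions. Each instruction either resets a register to an arbitrary value or checks a clause on at most three registers. The formula is satisfiable if and only if some run passes all checks.

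Fix integers $t\ge3$ and $k\ge1$, and put
$$K=2kt(t-1),\qquad b=2^{\lceil(p+1)/K\rceil},\qquad B=tb.$$
Pack the registers into $K$ *digits* in $\{0,\dots,b-1\}$, and arrange the digits into $2k$ *blocks*, each a $(t-1)\times t$ array. Add to each block a last row making every column sum to $(t-1)(b-1)$. We call the resulting $t\times t$ arrays *valid*, and read their rows as integers in base $B$. The sum of the $t$ rows is the same for all valid arrays.

We now define variables with domain $\{0,\dots,B^t-1\}$, and *tests*, each a disjunction of conditions on single variables. They are grouped into *stations*, one for each instruction. For each of the at most three blocks involved in the instruction, the station has an *entry copy* and an *exit copy*, each consisting of $t$ variables, one per row. There are three kinds of tests.

- **Guards.** Each variable has a test in its station that is satisfied by all of its values.
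- **Local tests.** In each station, we require that every copy is valid, that entry and exit copies hold the same register values except for a register being reset, and that the clause being checked, if any, is satisfied. These are conditions on at most $t$ digits at a time. For each forbidden tuple of digits, we add the test saying that at least one of these digits differs from the tuple.
- **Order tests.** Take a block, two consecutive stations involving it, and a row. Let $y$ be the exit variable of this row in the earlier station and $y'$ its entry variable in the later one. We call $(y,y')$ a *wire*, and add the tests "$y<r$ or $y'\ge r$" for $1\le r<B^t$. They are placed in the later station for the first $k$ blocks, and in the earlier station for the other $k$ blocks.

The order tests say that $y\le y'$. Since valid arrays have the same row sum, equality then holds on every wire. Hence all tests can be satisfied if and only if $\phi$ is satisfiable.

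Let $G$ be the following split graph. Its clique has a *selector* $(y,a)$ for each variable $y$ and value $a$, belonging to the station of $y$. Its independent set consists of the tests. A test is adjacent to $(y,a)$ if setting $y=a$ satisfies one of its disjuncts. Let $M\ge2$ be the number of variables.

*Claim 1. If $\phi$ is satisfiable, then $\gamma_t(G)\le M$. If $\gamma(G)\le M$, then $\phi$ is satisfiable.*

The selectors of an assignment satisfying all tests form a total dominating set. Conversely, the guards have pairwise disjoint closed neighbourhoods. A dominating set of size at most $M$ thus consists of one vertex from each of them. Replacing any chosen guard by a selector of its variable preserves domination, and yields an assignment satisfying all tests. ◊

Order the vertices station by station, and take the corresponding linear decomposition.

*Claim 2. Its mim-width is at most $kt+c_t$, where $c_t=6t(2^{t+1}+1)$.*

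It suffices to consider a prefix $X$ of the order and an induced matching of size at least two across $(X,\overline X)$. Every edge contains a selector, and the selectors form a clique. Hence all selectors in the matching lie on one side, and each is matched to a test.

We first bound the number of matching edges at the selectors of one variable $y$. At most one uses the guard. At most one uses an order test, since $y$ lies on at most one wire and the tests of that wire have nested neighbourhoods among the selectors of $y$. A local test involving $y$ is adjacent to those of its selectors that differ from a given tuple on some nonempty set $J$ of digit positions. At most two edges use tests with the same $J$. Indeed, if there were three, the first selector would be non-adjacent to the other two tests, and these would have the same neighbourhood among the selectors of $y$. In total, $y$ accounts for at most $2^{t+1}$ edges.

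Let $\tau$ be the station of the last vertex of $X$. Its at most $6t$ variables account for at most $6t\cdot2^{t+1}$ edges. A variable outside $\tau$ is on the same side as its guard and local tests, so it accounts for at most one edge, which uses an order test. At most $6t$ such variables share a wire with a variable of $\tau$.

Every remaining edge comes from a wire joining a station before $\tau$ to one after $\tau$. There is at most one such wire for each row of each block. Its tests lie in $\overline X$ for the first $k$ blocks and in $X$ for the others. As all tests of the matching lie on one side, these wires account for at most $kt$ edges. ◊

For fixed $t$ and $k$, the graph has $n=O(B^t|\phi|)=O(2^{tp/K}|\phi|)$ vertices and can be built in time polynomial in $n$ of degree independent of $t$ and $k$. By increasing $d$, we may assume that this time is $O(n^d)$. By Claim 1, an algorithm for any of the three problems decides $\phi$. By Claim 2, it does so in $2^{sp}|\phi|^{O(1)}$ time, where
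$$s=\frac{t\big(c(kt+c_t)+d\big)}{2kt(t-1)}.$$
Letting first $k$ and then $t$ tend to infinity gives $\lambda\le c/2$. ∎

For the converse, we verify a certificate from left to right, as in the $\mathsf{XNLP}$-membership proofs of Bodlaender et al. [7], and count the memory precisely. The translation of bounded memory into pathwidth follows Iwata and Yoshida [16].

**Lemma 10.** *Every $c>2\lambda$ is attainable.*

*Proof.* We first describe a nondeterministic polynomial-time algorithm. It visits the internal nodes of the caterpillar in order. At each node, it stores the vertices of $R_1\cup R_2\cup R_3$, of which there are at most $2w+1$. For each of them, it stores twelve bits recording membership in the sets of the three states. With $O(\log n)$ further bits, it checks that these are states, checks (N1) and (N2), checks the conditions at the adjacent leaves, and counts the selected leaves.

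To move on, it retains the state of the edge leading to the next node, and guesses the remaining vertices and bits. By (N1), all retained vertices belong to the next list, so no extra storage is needed. By Lemma 3, the algorithm decides whether a solution of the prescribed size exists. It uses an array of $L=2w\log_2n+O(w+\log n)$ bits and $O(\log n)$ control bits.

We encode this computation by a formula. We may assume that each step accesses one array bit, whose address is among the control bits. Replace the step by $L$ substeps. The $i$-th substep introduces new variables for the $i$-th array bit and for the control bits. It performs the step if the address is $i$ and the step has not yet been performed, and copies the old values otherwise. The old variables are not used again.

As the input is fixed, each substep is a relation on $O(\log n)$ variables, expressible by polynomially many clauses. Splitting these into clauses of size three increases the pathwidth by a constant. Adding the initial and accepting conditions, we obtain a 3-CNF formula of size $n^{O(1)}$ with a path decomposition of width $L+O(\log n)$. For every $s>\lambda$, it can be decided in $2^{O(w)}n^{2sw+O(1)}$ time. ∎

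Lemmas 9 and 10 prove Theorem 8. In particular, the coefficient $2$ in Theorem 4 can be lowered if and only if the Primal Pathwidth SETH fails.

## 7 Concluding remarks and open problems

We lowered the coefficient of $w$ in the exponent for Semitotal Dominating Set from $6$ to $\omega\le9/4$, and that for Dominating Set and Total Dominating Set from $3$ to $\omega$. For linear decompositions, we identified the optimal coefficient as $2\lambda$.

For arbitrary decomposition trees, we have not determined the optimal coefficient. Theorems 7 and 8 place it between $2\lambda$ and $\omega$, and these coincide if $\lambda=1$ and $\omega=2$. Can one reach $n^{2w+O(1)}$ independently of the value of $\omega$?

As in earlier work, our algorithms need the decomposition as part of the input. Computing an optimal one is hard already for constant width [6].

Finally, the algorithms of Jaffke et al. [17] for distance-$r$ domination also double the width, by passing to a power of the graph. It would be interesting to know whether Lemma 5 extends to longer paths and removes this loss.
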